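\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\F}{\mathcal{F}}
\journal{ }

\begin{document}
\begin{frontmatter}
\title{Minimax comparison of density level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how to decide whether two or more populations in $\R^d$ share a density level set, with either the level or the probability content prescribed. The densities have H\"older smoothness $p>1$ and may differ under the null hypothesis. We determine the smallest detectable difference between the sets. In Hausdorff distance it has the order of the estimation error. In measure it is polynomially smaller and has a phase transition. It equals $n^{-2p/(4p+d+1)}$ above an explicit critical smoothness $p_d\in(1,2)$, and $n^{-p^2/(2p+d)}$, up to log factors, below it. Above $p_d$, the optimal rate is attained by a statistic that is asymptotically standard normal, uniformly over the null hypothesis. The same construction gives honest confidence sets for a level set that adapt to every smoothness in $[p,2dp/(d+1)]$, and this range cannot be enlarged.
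\end{abstract}

\begin{keyword}
Density level sets \sep highest density regions \sep $k$-sample problem \sep minimax testing \sep adaptive confidence sets
\end{keyword}
\end{frontmatter}

\section{Introduction}\label{s1}

Let $f$ be an unknown density on $\R^d$, $d\geq2$. The region where $f$ concentrates is commonly described by a level set
$$G(t)=\{x\in\R^d:f(x)\geq t\},$$
whose connected components are Hartigan's clusters \cite{har}. In applications one more often prescribes the probability $1-\tau$ of the region. This leads to the highest density region $L(\tau)=G(f_\tau)$, where
$$f_\tau=\sup\Big\{y>0:\int f\,\I_{\{f\geq y\}}\geq1-\tau\Big\}.$$
Sets are compared through the Hausdorff distance $d_H$ or the distance in measure $d_\mu(A,B)=\mu(A\triangle B)$, where $\mu$ is Lebesgue measure.

The \emph{estimation} of these sets is well developed, by excess mass methods \cite{pol,tsy}, plug-in methods \cite{rig,sin} and hybrid methods \cite{wal,rs}. If $f$ has smoothness $p$ and its gradient does not vanish on the contour, the error from $n$ observations is of order $n^{-p/(2p+d)}$, with an additional logarithm for $d_H$.

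Level sets are often estimated in order to be compared. Rodr\'iguez-Casal and Saavedra-Nieves \cite{rs} apply their estimator to the residences of leukaemia patients and of controls, and compare the two regions visually. They end by asking for a nonparametric test that compares two or more populations in general dimension, and they suggest basing it on a distance between the estimated level sets. The hypothesis relevant to such a comparison is that the sets coincide, while the densities remain otherwise unrelated. Classical two-sample tests therefore answer a different question, and the samples cannot be permuted to calibrate the test.

Existing work on \emph{inference} for level sets deals mostly with one population. Mason and Polonik \cite{mas} obtain the limit law of the plug-in error in measure. Confidence regions based on supremum statistics are constructed in \cite{mam,cgw,qp}, where the bias is removed by using extra smoothness or avoided by smoothing the target. Qiao \cite{qia} and Chen and Gao \cite{cg} estimate integrals over contours, the latter also by split-sample methods for quadratic integrals. Distances between distributions based on level sets are proposed in \cite{mun}. To our knowledge, neither a test of equality of level sets with exact asymptotic level nor the limits of such tests were known.

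This paper provides both. For $d_H$, no test detects differences of smaller order than the estimation error, so the statistic suggested in \cite{rs} gives the optimal rate. For $d_\mu$ one can do much better. The minimax separation is
\begin{equation}\label{rate}
\max\Big\{n^{-\frac{2p}{4p+d+1}},\ n^{-\frac{p^2}{2p+d}}\Big\},
\end{equation}
exactly when the first term is the larger one, and up to log factors otherwise. For planar densities with Lipschitz gradient, the sets are estimated with error $n^{-1/3}$, yet differences of order $n^{-4/11}$ are detectable. The second term in (\ref{rate}) is the price of not knowing the common contour: it disappears when a level set $G(t)$ is compared with a known set.

The main tool is an estimator of the signed distance to the contour whose bias is much smaller than the uncertainty about the position of the contour. We borrow several general ideas. Quadratic statistics and random-sign alternatives go back to Ingster, see \cite{ing}. Estimating a product of two functions over a hyperbolic set of resolutions comes from higher-order estimation of functionals \cite{kp,rob}. Priors with matching moments were used in \cite{lns,cl}. Confidence balls based on an estimate of the loss appear in \cite{rv}, and obstructions to adaptation in \cite{low}.

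Section \ref{s2} constructs the test statistic. The separation rates, the calibration and the confidence sets are given in Section \ref{s3}. Section \ref{s4} summarizes the algorithm and discusses its inputs, and Section \ref{s5} concludes. Proofs are in Section \ref{s6}. Appendix A recalls standard results and Appendix B contains auxiliary lemmas.

\section{Construction of the test statistic}\label{s2}

Both kinds of level set are treated together. We fix either $t>0$ or $\tau\in(0,1)$, put $t_f=t$ or $t_f=f_\tau$ accordingly, and write
$$G_f=\{f\geq t_f\},\qquad s_f(x)=d(x,G_f^c)-d(x,G_f).$$
Thus $s_f$ is the signed distance to the contour. The same notation applies to kernel estimators. The open ball with centre $x$ and radius $r$ is $B_r(x)$.

Let $p>1$ and $q=\min\{p,2\}$. The H\"older norm $\|f\|_{\mathcal C^p}$ bounds the derivatives of order at most $\lceil p\rceil-1$, and the H\"older constants, with exponent $p+1-\lceil p\rceil$, of those of highest order. Given positive constants $R,M,m,\zeta$, let $\F_p$ be the class of densities satisfying:
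\begin{description}
\item[A.]
\begin{enumerate}
\item $f$ vanishes outside $B_R(0)$ and $\|f\|_{\mathcal C^p}\leq M$.
\item $G_f\neq\emptyset$, and $|\nabla f|\geq m$ on $\{|f-t_f|\leq\zeta\}$.
\end{enumerate}
\end{description}
These conditions force $t_f>\zeta$. The sets may have several components and holes. For $p\geq2$, (A) is a uniform and global version of the assumption in \cite{rs}, and $G_f$ is $r$-convex for some $r>0$ by Theorem 2 in \cite{wal}.

The letters $c,C$ denote positive constants that may change from line to line and depend neither on $n$ nor on the densities. All asymptotic statements are uniform over $\F_p$, and $n$ is taken large. We put
$$b=\Big(\frac{\log n}{n}\Big)^{\frac1{2p+d}},\qquad \epsilon_n=b^p,\qquad w=\epsilon_n\log n,\qquad v=\frac1{nh^{(d+1)/2}},$$
where the bandwidth $h$ and the kernels $K_r=r^{-d}K(\cdot/r)$ satisfy:
\begin{description}
\item[K.]
\begin{enumerate}
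\item $K$ is smooth, even and supported in $B_1(0)$. Its integral is one and its moments of orders $1,\dots,\lceil p\rceil$ vanish.
\item $b^q\log^2n\leq h\leq b$.
\end{enumerate}
\end{description}

Consider first one sample of size $n$ from $f\in\F_p$. Its first half gives a pilot kernel estimator $\hat f$ with bandwidth $b$. Let $\hat t=t_{\hat f}$, $\hat s=s_{\hat f}$, $a=|\nabla\hat f|$ and $\nu=\nabla\hat f/a$. By Proposition \ref{kde} and Lemma \ref{geo}, with probability $1-O(1/n)$,
\begin{equation}\label{pilot}
\begin{gathered}
\|\hat f-f\|_\infty+|\hat t-t_f|+\|\hat s-s_f\|_\infty\leq C\epsilon_n,\\
\|\nabla\hat f-\nabla f\|_\infty\leq Cb^{p-1}.
\end{gathered}
\end{equation}
From the second half we take eight disjoint blocks, whose sizes are independent Poisson variables with mean $N=n/20$. The data run out with exponentially small probability, so we treat the blocks as independent Poisson processes with intensity $Nf$. They are used in four pairs. The output is arbitrary if some quantity below is undefined, an event of probability $o(1)$.

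Near the contour, $s_f$ is close to $(f-t_f)/|\nabla f|$. The denominator matters, because densities with a common contour can have different slopes there. Replacing it by $a$ is too crude when $p$ is small relative to $d$, so we add a correction.

\begin{definition}\label{defS}
For a pair of blocks, let $\tilde f_r$ and $\check f_r$ be the sums $N^{-1}\sum_XK_r(\cdot-X)$ over the first and the second block. Let $I=\lfloor\log_4(b/h)\rfloor$, $b_i=2^{-i}b$ and $h_i=4^ih$. For a level $y$, put
$$\Delta_0=\tilde f_b-y,\qquad\Delta_i=\tilde f_{b_i}-\tilde f_{b_{i-1}}\ \ (i\geq1),\qquad\delta_i=\nu\cdot\nabla\check f_{h_i}-a,$$
$$S^y=\frac{\tilde f_h-y}{a}-\frac1{a^2}\sum_{i=0}^I\Delta_i\delta_i.$$
\end{definition}

For a centred random element $Y$ of a Hilbert space with covariance operator $\Sigma$, let $[Y]=(\operatorname{tr}\Sigma^2)^{1/4}$. This is a norm, see Lemma \ref{hil}.

\begin{proposition}\label{mom}
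Assume (A), (K) and (\ref{pilot}), and regard the pilot as fixed. Let $U\subset\{|s_f|\leq Cw\}$ and $|y-t_f|\leq Cw$. Put $\omega=w^{-1}\mu|_U$ and $Z=(\tilde f_h-\E\tilde f_h)/a$. Then
$$\sup_U\Big|\E S^y-\frac{f-y}{|\nabla f|}\Big|=O(h^p),$$
and, in $L^2(\omega)$, we have $[Z]=O(\sqrt v)$ and $[S^y-\E S^y-Z]=o(\sqrt v)$.
\end{proposition}

When the content is prescribed, the error of $\hat t$ must also be reduced. This is done by two Newton steps.

\begin{definition}\label{deft}
If the level is prescribed, let $t^*=t$. Otherwise let
$$U_0=\{|\hat f-\hat t|<w\},\quad\chi=\min\Big\{1,\Big(\frac12+\frac{\hat f-\hat t}{2w}\Big)_+\Big\},\quad\hat\lambda=\frac{\hat t\,\mu(U_0)}{2w}.$$
Start from $y_0=\hat t$. For $l=0,1$, let $y_{l+1}$ be the point of $[\hat t-w,\hat t+w]$ closest to
$$y_l+\frac1{\hat\lambda}\Big(\frac1N\sum_X\chi(X)+\hat t\int_{U_0}|\nabla\chi|S^{y_l}\,d\mu-(1-\tau)\Big).$$
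Here $S^{y_l}$ uses pair number $l+1$, and the sum runs over the first block of that pair. Put $t^*=y_2$.
\end{definition}

\begin{proposition}\label{thr}
Under (A) and (K), $t^*-t_f=O(h^p)+o_P(\sqrt v)$.
\end{proposition}

Now take independent samples of size $n$ from $f_1,\dots,f_k\in\F_p$, with $k\geq2$ fixed. A subscript $j$ refers to population $j$, and $s_j=s_{f_j}$. Let $S_j$ and $S_j'$ be the estimators of Definition \ref{defS} at the level $t_j^*$, computed from the third and the fourth pair.

\begin{definition}\label{defT}
Let $D=\max_{i,j}\|\hat s_i-\hat s_j\|_\infty$. When $D\leq w$, put $U=\{|\hat s_1|\leq4w\}$, $\omega=w^{-1}\mu|_U$ and
$$T=\frac1k\sum_{i<j}\int(S_i-S_j)(S_i'-S_j')\,d\omega.$$
With $\pi_{ij}=\I_{\{i=j\}}-1/k$, its null variance is estimated by
$$\hat\sigma^2=\sum_{i,j}\pi_{ij}^2\iint\Gamma_i\Gamma_j\,d\omega\,d\omega,\qquad\Gamma_j(x,x')=\frac{\hat t_j\,(K_h*K_h)(x-x')}{N\,a_j(x)a_j(x')}.$$
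\end{definition}

\begin{proposition}\label{expan}
Assume (A) and (K), and let $\theta^2=k^{-1}\sum_{i<j}\int(s_i-s_j)^2d\omega$. On the event where $D\leq w$ and all pilots satisfy (\ref{pilot}),
$$\sqrt{T_+}=\theta+O_P(h^p+\sqrt v),\qquad\max_{i,j}d_\mu(G_{f_i},G_{f_j})\leq C(\theta+h^p).$$
\end{proposition}

\section{Optimality results}\label{s3}

In all lower bounds, $R$ and $M$ are assumed large enough, and $m$ and $\zeta$ small enough, depending on $d$, the smoothness, and $t$ or $\tau$. Some such condition is needed, since $\F_p$ could otherwise be empty.

\subsection{Minimax separation rates}

For $f_1,\dots,f_k\in\F_p$, consider
$$H_0:G_{f_1}=\dots=G_{f_k}\qquad\text{against}\qquad H_1(\rho):\max_{i,j}d_\mu(G_{f_i},G_{f_j})\geq\rho.$$
Let $\mathcal R_n^\mu(\rho)$ be the infimum, over all possibly randomized tests, of
$$\sup_{H_0}\Pb(\text{reject})+\sup_{H_1(\rho)}\Pb(\text{accept}),$$
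and define $\mathcal R_n^H(\rho)$ in the same way with $d_H$. Put
$$\rho_n^*=n^{-\frac{2p}{4p+d+1}},\qquad p_d=\frac{3-d+\sqrt{(d-3)^2+32d}}8.$$
The two terms in (\ref{rate}) agree at $p=p_d$, and $1<p_d<2$ for every $d\geq2$.

\begin{theorem}\label{main}
Let $d\geq2$, $k\geq2$ and $p>1$, with either the level or the probability content prescribed.
\begin{enumerate}
\item[(a)] If $p>p_d$, then $\mathcal R_n^\mu(\rho_n)\to0$ when $\rho_n/\rho_n^*\to\infty$, and $\mathcal R_n^\mu(\rho_n)\to1$ when $\rho_n/\rho_n^*\to0$.
\item[(b)] If $p\leq p_d$, then $\mathcal R_n^\mu(\rho_n)\to0$ when $\rho_n\epsilon_n^{-p}(\log n)^{-2p}\to\infty$, and $\mathcal R_n^\mu(\rho_n)\to1$ when $\rho_n\epsilon_n^{-p}(\log n)^{p+1/2}\to0$.
\item[(c)] $\mathcal R_n^H(\rho_n)\to0$ when $\rho_n/\epsilon_n\to\infty$, and $\mathcal R_n^H(\rho_n)\to1$ when $\rho_n/\epsilon_n\to0$.
\end{enumerate}
\end{theorem}

Densities with Lipschitz gradient, as in \cite{rs}, fall under (a) in every dimension. The next result shows that, for $p<p_d$, comparing two unknown sets is polynomially harder than comparing one with a known set.

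\begin{proposition}\label{one}
Let the level be prescribed, let $p>1$, and let $g\in\F_p$ be known. If $\rho_n/\rho_n^*\to\infty$, then $G_f=G_g$ can be tested against $d_\mu(G_f,G_g)\geq\rho_n$, from a sample of $f\in\F_p$, with both errors tending to zero.
\end{proposition}

\subsection{Calibration of the test}

Let $z_\alpha$ be the upper $\alpha$-quantile of the standard normal law.

\begin{theorem}\label{clt}
Let $p>p_d$. Assume (A), (K) and $h=o(n^{-2/(4p+d+1)})$. The test that rejects when $D>w$ or $T>z_\alpha\hat\sigma$ satisfies
$$\sup_{H_0}\big|\Pb(\text{reject})-\alpha\big|\to0.$$
Its power tends to one uniformly over $H_1(\rho_n)$ if $\rho_n/\sqrt v\to\infty$.
\end{theorem}

Given any $\rho_n$ with $\rho_n/\rho_n^*\to\infty$, all these conditions hold when $hn^{2/(4p+d+1)}$ tends to zero slowly enough. Exact calibration and the optimal rate are therefore obtained together.

\subsection{Adaptive confidence sets}

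Return to one sample. A ball with random centre $\tilde G$ and radius $\hat r$ is called \emph{honest} if
$$\liminf_n\inf_{f\in\F_p}\Pb\big(d_\mu(\tilde G,G_f)\leq\hat r\big)\geq1-\alpha.$$

\begin{theorem}\label{conf}
Let $\bar p>p>p_d$ and $0<\alpha<1/2$. There is an honest ball such that, for every $p'\in[p,\bar p]$ and uniformly over $\F_p\cap\F_{p'}$,
$$\hat r=O_P\Big(\max\Big\{\Big(\frac{\log n}n\Big)^{\frac{p'}{2p'+d}},\ \rho_n^*\Big\}\Big).$$
Conversely, there is an infinitely differentiable $f_0\in\F_p$ at which no honest ball has radius $o_P(\rho_n^*)$, and no honest ball for $d_H$ has radius $o_P(\epsilon_n)$.
\end{theorem}

Thus the radius in measure can follow the estimation rate for smoothness $p'$, up to a log factor, exactly when $p'\leq2dp/(d+1)$. In Hausdorff distance it cannot do so for any $p'>p$.

\section{Data-driven testing algorithm}\label{s4}

For $p>p_d$, the test of Theorem \ref{clt} runs as follows.
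\begin{enumerate}
\item Compute the pilot level sets, and reject if $D>w$.
\item Take, for example, $h=n^{-2/(4p+d+1)}/\log\log n$. If $\tau$ is prescribed, update each threshold as in Definition \ref{deft}.
\item Compute $S_j$ and $S_j'$ on the tube $U$, and reject if $T/\hat\sigma>z_\alpha$.
\end{enumerate}
No resampling is involved, and the constants $R,M,m,\zeta$ are not used. The only structural input is $p$. The next result shows that such an input cannot be avoided.

\begin{proposition}\label{noad}
Let $\rho_n=o(n^{-p/(2p+1)})$. There are alternatives in $H_1(\rho_n)$, converging to a smooth null configuration in every H\"older norm, against which every test of asymptotic level $\alpha$ over $\F_p$ has power at most $\alpha+o(1)$.
\end{proposition}

In particular, a test that is valid for smoothness $p$ cannot attain the optimal rate for a smoothness $p'>\max\{p_d,p(d+1)/2\}$.

\section{Conclusions and extensions}\label{s5}

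The comparison problem raised in \cite{rs} has different answers in the two usual metrics. Comparing estimated sets is optimal for $d_H$. For $d_\mu$, a test can detect differences that are polynomially smaller than the estimation error, and this gain is what makes adaptive confidence sets possible.

Some questions remain. For $p\leq p_d$ we have found the exponent but not the exact power of the logarithm, and we have no exact calibration. The results are asymptotic. Sample splitting simplifies the proofs but wastes data, and we have not studied finite-sample behaviour. It would also be interesting to know whether imposing $r$-convexity changes the rates when $p<2$.

\section{Proofs}\label{s6}

Condition (K) and the inequality $p(q-1)\leq2p-2$ give
\begin{equation}\label{scales}
w\leq h/\log n,\quad w^q\leq h^p,\quad b^{2p-2}\leq w^{q-1},\quad b^2\leq h,\quad v\to0.
\end{equation}
In the upper bounds we condition on pilots that satisfy (\ref{pilot}).

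\medskip\noindent\textbf{Proof of Proposition \ref{mom}:}

By Lemma \ref{geo}, we have $|f-y|\leq Cw$ and $m/2\leq a\leq C$ on $U$.

\emph{Step 1: the mean.} Let $\delta=\nu\cdot\nabla f-a=O(b^{p-1})$. Expanding $z\mapsto1/|z|$ at $\nabla\hat f$ gives
$$\frac{f-y}{|\nabla f|}=\frac{f-y}a-\frac{(f-y)\delta}{a^2}+O(wb^{2p-2}).$$
The remainder is $O(h^p)$ by (\ref{scales}), and so is $\E\tilde f_h-f$. The two blocks are independent, so
$$\E\sum_i\Delta_i\delta_i-(f-y)\delta=\sum_i\E\Delta_i\,(\E\delta_i-\delta)+(\E\tilde f_{b_I}-f)\delta.$$
Here $|\E\Delta_0|\leq Cw$, $|\E\Delta_i|\leq Cb_i^p$ for $i\geq1$, and $|\E\delta_i-\delta|\leq Ch_i^{p-1}$. Since $b\leq4h_I$, the right-hand side is bounded in modulus by
$$Cwh^{p-1}+C\sum_{i=0}^Ib_i^ph_i^{p-1}=Cwh^{p-1}+Ch^{p-1}\sum_{i=0}^Ib^p2^{i(p-2)}.$$
Each term of the last sum is at most $b^q$. This is clear for $p\leq2$, and follows from $2^i\leq1/b$ for $p>2$. The total is $O(h^{p-1}b^q\log n)=O(h^p)$.

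\emph{Step 2: the fluctuations.} Lemma \ref{geo}(d) gives $\omega(B_r(x))\leq C\min\{r,1\}^{d-1}$. Suppose a centred field $Y$ has variance at most $\sigma^2$, and its values at distance greater than $4r$ are uncorrelated. Then
\begin{equation}\label{range}
[Y]^2=\Big(\iint\operatorname{Cov}(Y(x),Y(x'))^2d\omega\,d\omega\Big)^{1/2}\leq C\sigma^2r^{(d-1)/2}.
\end{equation}
With $\sigma^2=C/(nh^d)$ and $r=h$, this gives $[Z]^2\leq Cv$.

Let a bar denote centring. The field $S^y-\E S^y-Z$ equals
$$-a^{-2}\sum_i\big(\bar\Delta_i\,\E\delta_i+\bar\delta_i\,\E\Delta_i+\bar\Delta_i\bar\delta_i\big).$$
We have
$$\operatorname{Var}\Delta_i\leq\frac C{nb_i^d}\leq C2^{id}w^2,\qquad\operatorname{Var}\delta_i\leq\frac C{nh_i^{d+2}},$$
and also $|\E\Delta_i|\leq Cw$, $|\E\delta_i|\leq Cb^{p-1}$ and $b_i\geq2^{I-i}h$. The covariance of $\bar\Delta_i\bar\delta_i$ is the product of the two covariances, so it vanishes beyond distance $2h_i$. Hence (\ref{range}) yields
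$$[a^{-2}\bar\Delta_i\,\E\delta_i]^2\leq Cb^{2p-2}2^{i-I}v,$$
$$[a^{-2}\bar\delta_i\,\E\Delta_i]^2+[a^{-2}\bar\Delta_i\bar\delta_i]^2\leq\frac{C2^{id}w^2}{nh_i^{(d+5)/2}}=C2^{-5i}\Big(\frac wh\Big)^2v.$$
By the triangle inequality, $[S^y-\E S^y-Z]\leq C(b^{p-1}+w/h)\sqrt v=o(\sqrt v)$.\qed

\medskip\noindent\textbf{Proof of Proposition \ref{thr}:}

Only the case $t_f=f_\tau$ needs proof. Write $F=f-t_f$ and $G=G_f$. We have $\{|F|\leq w/2\}\subset U_0\subset\{|F|\leq2w\}$, so $\mu(U_0)\asymp w$ and $\hat\lambda\asymp1$ by Lemma \ref{geo}. Moreover, $\chi=\I_G$ outside $U_0$, and $\nabla\chi=a\nu/(2w)$ on $U_0$.

Let $V=\nabla(K_w*f)/|\nabla(K_w*f)|^2$, which is smooth near $\overline{U_0}$. The field $(F_+-\chi F)V$, extended by zero outside $U_0$, is Lipschitz with compact support. Its divergence integrates to zero, that is,
$$\int(\I_G-\chi)(\nabla f\cdot V+F\operatorname{div}V)\,d\mu=\int|\nabla\chi|\,F\,\nu\cdot V\,d\mu.$$
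By Proposition \ref{kde}(a), the second factor on the left is $1+O(w^{q-1})$ on $U_0$. The cosine of the angle between $\nu$ and $\nabla f$ is $1-O(b^{2p-2})$. By (\ref{scales}), it follows that $\nu\cdot V=1/|\nabla f|+O(w^{q-1})$. Therefore
$$\int(\I_G-\chi)\,d\mu=\int|\nabla\chi|\frac F{|\nabla f|}\,d\mu+O(w^q).$$
Now $\int_Gf=1-\tau$, and $f=\hat t+O(w)$ on $U_0$. Thus, for every $y$,
$$\int\chi f\,d\mu+\hat t\int|\nabla\chi|\frac{f-y}{|\nabla f|}\,d\mu-(1-\tau)=\lambda(t_f-y)+O(w^q),$$
where $\lambda=\hat t\int|\nabla\chi|/|\nabla f|\,d\mu=\hat\lambda(1+O(b^{p-1}))$.

Condition on $y_l$ and apply Proposition \ref{mom} with $U=U_0$. The bracket in the Newton step has mean $\lambda(t_f-y_l)+O(h^p)$. The covariance of $S^{y_l}$ vanishes beyond distance $2b$. By the Cauchy--Schwarz inequality, the variance of the bracket is therefore at most
$$C/n+C\,[S^{y_l}-\E S^{y_l}]^2\,b^{(d-1)/2}=o(v).$$
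The interval $[\hat t-w,\hat t+w]$ contains $t_f$, so projecting onto it does not increase the error. Hence
$$|y_{l+1}-t_f|\leq Cb^{p-1}|y_l-t_f|+Ch^p+o_P(\sqrt v).$$
Two steps suffice, because $b^{2p-2}\epsilon_n\leq w^q\leq h^p$.\qed

\medskip\noindent\textbf{Proof of Proposition \ref{expan}:}

On the event considered, $\|\hat s_j-s_j\|_\infty\leq w/2$. Hence $\|s_i-s_j\|_\infty\leq2w$ and
\begin{equation}\label{tube}
\{|s_j|\leq5w/2\}\subset U\subset\{|s_j|\leq6w\}\quad\text{for all }j.
\end{equation}
In particular, $\omega(U)\asymp1$. The second claim follows from Lemma \ref{meas}, the Cauchy--Schwarz inequality and (\ref{scales}).

Let $\Pi$ be the orthogonal projection of $L^2(\omega)^k$ with matrix $(\pi_{ij})$. Then $T=\langle\Pi S,\Pi S'\rangle$ and $\theta=\|\Pi s\|$. Condition also on the thresholds $t_j^*$, which lie within $2w$ of $t_{f_j}$. The vectors $\Pi S$ and $\Pi S'$ are then independent with a common mean $g$. By Propositions \ref{mom} and \ref{thr} and Lemma \ref{geo}(b),
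\begin{equation}\label{mean}
\|g\|=\theta+O(h^p)+o_P(\sqrt v),\qquad[\Pi S-g]\leq C\sqrt v.
\end{equation}
Lemma \ref{hil} gives the first claim.\qed

\medskip\noindent\textbf{Proof of Theorem \ref{main}:}

\emph{Step 1: upper bounds.} Take $h=\max\{n^{-2/(4p+d+1)},b^q\log^2n\}$. Then (K) holds and $\sqrt v\leq h^p$. Also, $h^p=\rho_n^*$ if $p>p_d$, and $h^p=\epsilon_n^p(\log n)^{2p}$ otherwise. Suppose $\rho_n/h^p\to\infty$, and reject when $D>w$ or $T>\rho_nh^p$.

Under $H_0$, we have $D\leq C\epsilon_n\leq w$ and $\theta=0$, so $T_+=O_P(h^{2p})$. Under $H_1(\rho_n)$, either $D>w$ or $\sqrt{T_+}\geq c\rho_n-O_P(h^p)$. Both errors therefore tend to zero.

For (c), reject when two pilot sets are at Hausdorff distance greater than $\rho_n/2$. Both errors tend to zero because each pilot set is within $C\epsilon_n$ of its target.

\emph{Step 2: a base density.} Choose a norm $|\cdot|_*$, smooth away from the origin, whose unit sphere has a flat piece. Choose a smooth nonincreasing $\varphi:[0,\infty)\to[0,1]$ that is constant near $0$, vanishes on $[1,\infty)$, and equals $1-r$ on $[\eta_0,1-\eta_0]$. Let $f_0$ be the density proportional to $\varphi(|x|_*)$. For small $\eta_0$, its contour of content $1-\tau$ lies where $\varphi$ is affine. If the level is prescribed, take $\tau=1/2$ and rescale $f_0$ so that this contour has level $t$.

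In both cases write $t=t_{f_0}$. After a rigid motion, there are $\gamma,\ell_0>0$ such that
$$f_0(u,z)=t+\gamma z\geq t/2\quad\text{on }[-\ell_0,\ell_0]^d,\qquad(u,z)\in\R^{d-1}\times\R.$$
Our convention on the constants is that $f_0$ satisfies (A) with $R,M/2,2m,2\zeta$. By Lemma \ref{geo}(e), $\F_p$ then contains $f_0+W$ whenever $W$ is supported in this cube, has integral zero, and satisfies $\|W\|_{\mathcal C^p}\leq c$. Every perturbation below has integral zero and norm at most $C\kappa$, where $\kappa$ is small.

The threshold of a perturbed density $g$ may differ from $t$. However, $G_g$ either contains $\{g\geq t\}$ or is contained in it. Thus, for any Borel set $G$,
\begin{equation}\label{either}
d_\mu(G_g,G)\geq\min\big\{\mu(\{g\geq t\}\setminus G),\ \mu(G\setminus\{g\geq t\})\big\}.
\end{equation}

Fix a smooth odd function $\phi$, supported in $(-1,1)^{d-1}$, with $|\phi|\leq1$ and $\phi=1$ on some ball $E$. Fix a smooth $\psi:\R\to[0,1]$, supported in $(-1,1)$ and equal to one on $[-1/2,1/2]$. For small $\ell$, choose $J\asymp\ell^{1-d}$ disjoint cells $Q_i=(u_i,0)+[-\ell,\ell]^d$ inside $[-\ell_0/2,\ell_0/2]^d$. Write $\phi_i(u)=\phi((u-u_i)/\ell)$.

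\emph{Step 3: lower bounds in (a) and (c).} Let $W_i=\kappa\ell^p\phi_i(u)\psi(z/\ell)$ and $\beta=\int W_i^2/f_0\leq C\kappa^2\ell^{2p+d}$. Under the null all densities equal $f_0$, and under the alternative only $f_1$ is changed.

For (a), take $\ell=n^{-2/(4p+d+1)}$ and $f_1=f_0+\sum_i\sigma_iW_i$, with independent random signs $\sigma_i$. Since $\ell^p=o(\ell)$, the set $\{f_1\geq t\}$ is given in $Q_i$ by $\gamma z\geq-\sigma_i\kappa\ell^p\phi_i(u)$. By (\ref{either}), $d_\mu(G_{f_1},G_{f_0})\geq c\kappa\rho_n^*$. The $\chi^2$-divergence of the mixture from the null is
$$\E\Big(1+\beta\sum_i\sigma_i\sigma_i'\Big)^n-1\leq\cosh(n\beta)^J-1\leq e^{C\kappa^4}-1,$$
where $\sigma'$ is an independent copy of $\sigma$. Taking $\kappa=C\rho_n/\rho_n^*\to0$ proves the claim.

For (c), take $\ell=b$ and $f_1=f_0+W_i$, with $i$ uniform on $\{1,\dots,J\}$. The set $\{f_1\geq t\}$ has a point at distance $\kappa\epsilon_n/\gamma$ from $G_{f_0}$, over the ball where $\phi_i=1$. The same holds with the two sets exchanged, over the centre of the opposite ball, where $\phi_i=-1$. As in (\ref{either}), this gives $d_H(G_{f_1},G_{f_0})\geq\kappa\epsilon_n/\gamma$. The $\chi^2$-divergence is
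$$J^{-1}\big((1+\beta)^n-1\big)\leq Cb^{d-1}n^{C\kappa^2},$$
which tends to zero for a small fixed $\kappa$.

\emph{Step 4: the densities for (b).} We let the populations differ only in a thin layer around $z=0$. The difference affects the level set only when the contour runs through that layer, and the data will not reveal whether it does.

Let $\ell=b$, $j_n=\lceil\log n\rceil$ and $\eta=\kappa b^p/j_n$, with $\kappa$ small and fixed. Let $\tilde\psi$ be smooth and odd, supported in $\{1/2<|z|<1\}$, with $\int_0^\infty\tilde\psi=1$. Let $\tilde\phi\not\equiv0$ be smooth, supported in $E$, with $|\tilde\phi|\leq1$ and $\int\tilde\phi=0$. Define $\tilde\phi_i$ like $\phi_i$. For $\xi\in(\eta\{-j_n,\dots,j_n\})^J$, put
$$W_i^{\xi_i}=-\gamma\xi_i\phi_i(u)\psi(z/b)-\frac{\gamma\xi_i^2}{2b}\phi_i(u)^2\tilde\psi(z/b),$$
$$f^\xi=f_0+\sum_iW_i^{\xi_i},\qquad g^\xi=f^\xi+\kappa\eta^p\sum_i\tilde\phi_i(u)\psi(2z/\eta).$$
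Both densities belong to $\F_p$, since $|\xi_i|\leq\kappa b^p=o(b)$ and $\eta\leq b$. We take $f_1=g^\xi$ and $f_2=\dots=f_k=f^\xi$.

In $Q_i$, the set $\{f^\xi\geq t\}$ is $\{z\geq\xi_i\phi_i(u)\}$. Its probability under $f^\xi$, minus that of $Q_i\cap\{z\geq0\}$ under $f_0$, is
$$\int_{\{z\geq0\}}W_i^{\xi_i}d\mu-\int\!\!\int_0^{\xi_i\phi_i(u)}\big(t+\gamma(z-\xi_i\phi_i(u))\big)\,dz\,du.$$
Because $\int\phi_i=0$, each of the two integrals equals $-\frac12\gamma\xi_i^2\int\phi_i^2$. So the content is unchanged. Any higher level has a smaller content, and hence $t_{f^\xi}=t$ in both settings.

Suppose $\xi_i\neq0$. On the support of $g^\xi-f^\xi$ in $Q_i$, the function $f^\xi-t=\gamma(z-\xi_i)$ has constant sign and modulus at least $\gamma\eta/2>\kappa\eta^p$. So $\{g^\xi\geq t\}$ and $\{f^\xi\geq t\}$ coincide in $Q_i$. They also have the same content there, since $\int\tilde\phi_i=0$. Thus $H_0$ holds whenever no $\xi_i$ vanishes.

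Suppose $\xi_i=0$. Then $g^\xi-t=\gamma z+\kappa\eta^p\tilde\phi_i(u)$ on $Q_i\cap\{|z|\leq\eta/4\}$. The cell contributes at least $c\eta^pb^{d-1}$ to each term of the minimum in (\ref{either}). Therefore
\begin{equation}\label{zeros}
d_\mu(G_{g^\xi},G_{f^\xi})\geq c\,\eta^p\,\#\{i:\xi_i=0\}/J.
\end{equation}

\emph{Step 5: the priors for (b).} Let $B$ be a binomial $(2j_n,1/2)$ variable. Let $\mathbb Q_0$ and $\mathbb Q_1$ be the laws of $\eta(B-j_n)$ given that $B-j_n$ is odd and even, respectively. The measure $\mathbb Q_1-\mathbb Q_0$ is a multiple of a finite difference of order $2j_n$, so it annihilates polynomials of lower degree.

Draw the $\xi_i$ independently. Under $\mathbb Q_0$, the null hypothesis holds. Since $\mathbb Q_1\{0\}\geq j_n^{-1/2}$, Chebyshev's inequality shows that, under $\mathbb Q_1$, the bound (\ref{zeros}) is at least $c\epsilon_n^p(\log n)^{-p-1/2}$ with probability tending to one.

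Replace the samples by Poisson processes with intensities $2nf_j$. From these, samples of size $n$ can be drawn with probability tending to one, so it suffices to compare the two Poisson mixtures. They are products over the cells and agree outside them.

Let $\Lambda_x$ be the likelihood ratio of the $k$ processes in $Q_i$, for $\xi_i=x$ against $\xi_i=0$. The exponential formula for Poisson processes gives $\E_0\Lambda_x\Lambda_{x'}=e^{\Theta(x,x')}$, where
$$\Theta(x,x')=2n\int W_i^xW_i^{x'}\Big(\frac1{g^0}+\frac{k-1}{f_0}\Big)d\mu.$$
For small $\kappa$, we have $|\Theta|\leq C\kappa^2nb^{2p+d}\leq e^{-5}j_n$. Also, $\Theta^j$ is a polynomial of degree at most $2j$ in $x$. When the exponential is expanded, the terms with $j<j_n$ therefore integrate to zero, and
$$\E_0\Big(\int\Lambda_x\,d(\mathbb Q_1-\mathbb Q_0)(x)\Big)^2\leq4\sum_{j\geq j_n}\frac{(e^{-5}j_n)^j}{j!}\leq4\sum_{j\geq j_n}e^{-4j}\leq8n^{-4}.$$
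The total variation distance between the mixtures is thus at most $2Jn^{-2}$, which tends to zero.\qed

\medskip\noindent\textbf{Proof of Proposition \ref{one}:}

Reject if $\|\hat s-s_g\|_\infty>w$. By (\ref{pilot}), this does not occur under the null, and if it does not occur then $\|s_f-s_g\|_\infty\leq2w$. Assume the latter bound.

We use the notation and the local description (\ref{chart}) of Appendix B. For $z\in\partial G_g$, Lemma \ref{geo}(c) with $r=\sqrt w$ gives $|e_f(z)-e_g(z)|\leq4w/r+Cr^{q-1}=o(1)$. So both densities have slope at least $m/3$ in the direction $e_g(z)$ on $B_{r_0}(z)$. A line in this direction through $B_{r_1}(z)$ crosses $\partial G_g$ at a point $x\in B_{r_0}(z)$. It meets $(G_f\triangle G_g)\cap B_{r_0}(z)$ in a length at most $3|f(x)-t|/m$.

Let $\omega$ be surface measure on $\partial G_g$. A bounded number of the balls $B_{r_1}(z)$ cover $\{|s_g|\leq2w\}$, which contains $G_f\triangle G_g$. Fubini's theorem therefore gives
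$$d_\mu(G_f,G_g)\leq C\|f-t\|_{L^2(\omega)}.$$
In each ball $\partial G_g$ is a Lipschitz graph, so $\omega(B_r(x))\leq C\min\{r,1\}^{d-1}$ and (\ref{range}) applies. Take $h=n^{-2/(4p+d+1)}$ and $T=\int(\tilde f_h-t)(\check f_h-t)\,d\omega$. Lemma \ref{hil} gives $\sqrt{T_+}=\|f-t\|_{L^2(\omega)}+O_P(\rho_n^*)$. The norm vanishes under the null, so it suffices to reject when $T>\rho_n\rho_n^*$.\qed

\medskip\noindent\textbf{Proof of Theorem \ref{clt}:}

We work on $\{D\leq w\}$, which holds under $H_0$ by (\ref{pilot}). By (\ref{tube}) and Lemma \ref{geo}(d), $U$ meets $O(h^{1-d})$ cubes of any grid with mesh of order $h$.

\emph{Step 1: the order of $\hat\sigma$, and the power.} The calculation in (\ref{range}) gives $\hat\sigma\leq Cv$. Conversely, each product $\Gamma_i\Gamma_j$ is nonnegative, and $\Gamma_1\geq c/(nh^d)$ on $Q\times Q$ for cubes $Q$ of side $ch$. For a grid of such cubes, the Cauchy--Schwarz inequality gives $\sum_Q\omega(Q)^2\geq ch^{d-1}$. Hence $\hat\sigma\asymp v$. The assumption on $h$ means that $h^p=o(\sqrt v)$, so the statement on the power follows from Proposition \ref{expan}.

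\emph{Step 2: reduction under $H_0$.} By (\ref{mean}), $\|g\|=o_P(\sqrt v)$. Let $Z_j,Z_j'$ be the linear terms of Proposition \ref{mom} for $S_j,S_j'$. That proposition and Lemma \ref{hil} give
$$T=T_0+o_P(v),\qquad T_0=\sum_{i,j}\pi_{ij}\int Z_iZ_j'\,d\omega.$$
The summands are uncorrelated. So $\operatorname{Var}T_0$ is given by the formula for $\hat\sigma^2$, with $\Gamma_j(x,x')$ replaced by
$$\frac1{Na_j(x)a_j(x')}\int K_h(x-z)K_h(x'-z)f_j(z)\,dz.$$
Since $f_j=\hat t_j+O(h)$ within distance $h$ of $U$, we get $\operatorname{Var}T_0=\hat\sigma^2(1+O(h))$.

\emph{Step 3: the limit law.} Write $T_0=\sum_QT_Q$ by splitting the integrals over a grid of mesh $h$. Each $T_Q$ is centred and depends only on the Poisson points within distance $h$ of $Q$. These variables therefore have a dependency graph of bounded degree.

We have $\omega(Q)\leq Ch^{d-1}$. The cumulant formula for Poisson sums gives $\E Z_j^2\leq C(nh^d)^{-1}$ and $\E Z_j^4\leq C(nh^d)^{-2}+C(nh^d)^{-3}$. By independence of $Z$ and $Z'$ and Minkowski's inequality,
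$$\sum_Q\E T_Q^2\leq Cv^2,\qquad\sum_Q\E T_Q^4\leq Cv^4(h^{d-1}+v^2)=o(v^4).$$
The Cauchy--Schwarz inequality then gives $\sum_Q\E|T_Q|^3=o(v^3)$. By Proposition \ref{stein}, $T_0/\hat\sigma$ is asymptotically standard normal, uniformly over $H_0$. The same follows for $T/\hat\sigma$.\qed

\medskip\noindent\textbf{Proof of Theorem \ref{conf}:}

Compute the estimator $\bar f$ of Proposition \ref{kde}(c) from the first half of the sample. In a countable uniformly dense subset of $\F_p$, choose $g$ minimizing $\|g-\bar f\|_\infty$ up to $1/n$. Put $\tilde G=G_g$. Then $\|g-f\|_\infty\leq2\|\bar f-f\|_\infty+1/n$. If $f\in\F_p\cap\F_{p'}$, Lemma \ref{geo}(e) gives, with probability tending to one,
\begin{equation}\label{centre}
\|s_g-s_f\|_\infty\leq C(\log n/n)^{p'/(2p'+d)}\leq2w.
\end{equation}
Take $h=n^{-2/(4p+d+1)}$, $U=\{|\hat s|\leq4w\}$ and $T=\int(S-s_g)(S'-s_g)\,d\omega$. The inclusions (\ref{tube}) hold for $s_f$, and $g$ is fixed given the first half of the sample. The proof of Proposition \ref{expan} therefore gives
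$$\sqrt{T_+}=\|s_f-s_g\|_{L^2(\omega)}+O_P(\rho_n^*),$$
$$d_\mu(\tilde G,G_f)\leq C\|s_f-s_g\|_{L^2(\omega)}+C\rho_n^*.$$
So $\hat r=C_\alpha(\sqrt{T_+}+\rho_n^*)$ is honest for a large constant $C_\alpha$, depending on $\alpha$ and the class. The bound on its size follows from (\ref{centre}).

Conversely, suppose that an honest ball has $\hat r=o_P(\rho_n^*)$ at the base density $f_0$. Choose $\rho_n=o(\rho_n^*)$ with $\Pb_{f_0}(\hat r<\rho_n/2)\to1$. Under $f_0$, the event $\{d_\mu(\tilde G,G_{f_0})\leq\hat r<\rho_n/2\}$ has probability at least $1-\alpha-o(1)$. Under the first mixture in Step 3 of the proof of Theorem \ref{main}, it implies that the true set is missed, so its probability is at most $\alpha+o(1)$. This is impossible, because the two laws are at total variation distance $o(1)$ and $\alpha<1/2$. The second mixture in that step gives the claim for $d_H$.\qed

\medskip\noindent\textbf{Proof of Proposition \ref{noad}:}

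Use the notation of Step 2 in the proof of Theorem \ref{main}. Let $\ell=n^{-1/(2p+1)}$ and $\kappa=C\rho_n/\ell^p\to0$, and put
$$g=f_0+\kappa\ell^p\phi(u/\ell_0)\psi(z/\ell_0),\qquad g'=g-\kappa\ell^p\phi(u/\ell_0)\psi(z/\ell).$$
Both belong to $\F_p$. The density $g$ converges to $f_0$ in every H\"older norm, and $d_\mu(G_g,G_{f_0})\geq\rho_n$ by (\ref{either}). The difference $g'-f_0$ vanishes for $|z|\leq\ell/2$, is $o(\ell)$ everywhere, and has integral zero in $u$. Hence $G_{g'}=G_{f_0}$. Finally, $n\int(g-g')^2/g'\leq C\kappa^2\to0$. The laws of the data under $(g,f_0,\dots,f_0)$ and $(g',f_0,\dots,f_0)$ are therefore at total variation distance $o(1)$.\qed

\appendix
\renewcommand{\thetheorem}{\Alph{section}.\arabic{theorem}}

\section{Standard results}

The first proposition collects classical facts on kernel estimators and Lepski's method, see \cite{gn}. We recall the short arguments.

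\begin{proposition}\label{kde}
Let $f\in\F_p$, and let $\hat f_r$ be the kernel estimator with bandwidth $r\leq1$ from $\lfloor n/2\rfloor$ observations.
\begin{enumerate}
\item[(a)] In supremum norm, $K_r*f-f=O(r^p)$, $\nabla(K_r*f)-\nabla f=O(r^{p-1})$ and $\nabla^2(K_r*f)=O(r^{q-2})$.
\item[(b)] Let $\lambda_r=C_1\sqrt{\log n/(nr^d)}$ with $C_1$ large. With probability $1-O(1/n)$, for all $r\leq1$ in the grid $\{b,2b,4b,\dots\}$,
$$\|\hat f_r-K_r*f\|_\infty+r\|\nabla\hat f_r-\nabla(K_r*f)\|_\infty\leq\lambda_r.$$
\item[(c)] Given $\bar p>p$, there is one estimator $\bar f$ such that $\|\bar f-f\|_\infty\leq C(\log n/n)^{p'/(2p'+d)}$ with probability $1-O(1/n)$, for every $p'\in[p,\bar p]$ and $f\in\F_{p'}$.
\end{enumerate}
\end{proposition}

Part (a) follows from Taylor's formula, and (b) from Bernstein's inequality on a spatial grid of polynomial size. For (c), use a kernel of order $\lceil\bar p\rceil$. Select the largest grid value $r$ with $\|\hat f_r-\hat f_{r'}\|_\infty\leq4\lambda_{r'}$ for all smaller grid values $r'$. The largest $r^*$ whose bias bound is at most $\lambda_{r^*}$ passes this test, so the error is at most $6\lambda_{r^*}$.

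The next result is the normal approximation under local dependence in Section 3 of \cite{ros}.

\begin{proposition}\label{stein}
Let $X_1,\dots,X_l$ be centred variables with a dependency graph of degree at most $d_0$, and let $\sigma^2=\operatorname{Var}\sum_iX_i$. The Wasserstein distance between $\sum_iX_i/\sigma$ and the standard normal law is at most
$$C(d_0)\Big(\sigma^{-3}\sum_i\E|X_i|^3+\sigma^{-2}\Big(\sum_i\E X_i^4\Big)^{1/2}\Big).$$
\end{proposition}

\section{Auxiliary mathematical results}

Let $f\in\F_p$, $F=f-t_f$, $s=s_f$ and $e_f=\nabla f/|\nabla f|$. By (A), $\partial G_f=\{F=0\}$, and $\nabla f$ is H\"older with exponent $q-1$. Choose $r_0$ so that gradients in the class vary by at most $m/2$ over distance $r_0$. For a small enough $r_1<r_0/2$ and every $z\in\partial G_f$:
\begin{equation}\label{chart}
\parbox{.84\textwidth}{$f$ has slope at least $m/2$ in the direction $e_f(z)$ on $B_{r_0}(z)$, and every line in this direction through $B_{r_1}(z)$ crosses $\partial G_f$ in $B_{r_0/2}(z)$.}
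\end{equation}
A bounded number of the balls $B_{r_1}(z)$ cover $\{|s|<r_1/2\}$.

\begin{lemma}\label{geo}
The following hold uniformly over $\F_p$.
\begin{enumerate}
\item[(a)] $F$ and $s$ have the same sign, and $c\min\{|s|,1\}\leq|F|\leq C|s|$.
\item[(b)] On $\{|s|\leq c\}$, we have $|\nabla f|\geq m$ and $\big|s-F/|\nabla f|\big|\leq C|s|^q$.
\item[(c)] If $|s(z)|\leq r\leq c$ and $|x-z|\leq r$, then $|s(x)-s(z)-e_f(z)\cdot(x-z)|\leq Cr^q$.
\item[(d)] For $0<\eta\leq c$ and $r>0$,
$$\mu(\{|s|\leq\eta\}\cap B_r(x))\leq C\eta\min\{r,1\}^{d-1},\qquad\mu\{0<\pm s<\eta\}\geq c\eta.$$
\item[(e)] If $g$ is continuous, vanishes outside $B_{R+1}(0)$, and $\|g-f\|_\infty\leq\eta\leq c$, then
$$|t_g-t_f|+\|s_g-s_f\|_\infty+d_H(G_g,G_f)\leq C\eta.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Taylor's formula between $x$ and a nearest point of $\partial G_f$ gives $|F(x)|\leq|s(x)||\nabla f(x)|+C|s(x)|^q$. For $r\leq|s(x)|$, the function $F$ does not change sign on $B_r(x)$, so $|F(x)|\geq r|\nabla f(x)|-Cr^q$. Taking $r=\min\{|s(x)|,c\}$ proves the lower bound in (a) where $|F|\leq\zeta$, and it is trivial elsewhere. The upper bound holds because $f$ is Lipschitz. Taking $r=|s(x)|$ proves (b).

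For (c), apply (b) at $x$ and $z$ and expand $F$ at $z$. Replacing $|\nabla f(x)|$ by $|\nabla f(z)|$ costs $O(r^q)$, since $|F(x)|\leq Cr$.

For (d), use Fubini's theorem along the lines in (\ref{chart}). Inside $B_{r_0}(z)$, each line meets $\{|s|\leq\eta\}\subset\{|F|\leq C\eta\}$ in a length at most $C\eta$. It meets each of the sets $\{0<\pm s<\eta\}$ in a length at least $\eta$.

For (e), suppose first that $t_f=f_\tau$, and put $\Phi_g(y)=\int g\,\I_{\{g\geq y\}}$. The contour has measure zero, so $\Phi_f(t_f)=1-\tau$. By (a) and (d), $|\Phi_f(t_f\pm z)-\Phi_f(t_f)|\geq cz$ for $0<z\leq c$. Also, for $y>\eta$,
$$\Phi_f(y+\eta)-C\eta\leq\Phi_g(y)\leq\Phi_f(y-\eta)+C\eta.$$
Both functions are nonincreasing, so $|t_g-t_f|\leq C\eta$. This is trivial for a prescribed level.

In both cases, $G_f\triangle G_g\subset\{|F|\leq C_1\eta\}$ for a constant $C_1$. By (a) and (\ref{chart}), every point of the latter set is within $C\eta$ of $\{F>C_1\eta\}\subset G_f\cap G_g$, and also of $\{F<-C_1\eta\}\subset G_f^c\cap G_g^c$. Hence the distance functions to $G_f$ and $G_g$ differ by at most $C\eta$, and so do those to their complements.
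\end{proof}

\begin{lemma}\label{meas}
Let $f,g\in\F_p$ with $\|s_f-s_g\|_\infty\leq2w$, and let $U\supset\{|s_f|\leq5w/2\}$. Then
$$d_\mu(G_f,G_g)\leq\frac Cw\int_U|s_f-s_g|\,d\mu+Cw^q.$$
\end{lemma}

\begin{proof}
On $G_f\triangle G_g$ we have $|s_f|+|s_g|=|s_f-s_g|\leq2w$. Tile $\R^d$ with cubes of diameter $w/2$, and keep those that meet $G_f\triangle G_g$. They lie in $\{|s_f|\leq5w/2\}\subset U$, so there are at most $Cw^{1-d}$ of them by Lemma \ref{geo}(d).

On such a cube $Q$, Lemma \ref{geo}(c) shows that $s_f-s_g$ is within $Cw^q$ of an affine function. Norms on affine functions are equivalent, so
$$\eta_Q:=\sup_Q|s_f-s_g|\leq Cw^{-d}\int_Q|s_f-s_g|\,d\mu+Cw^q.$$
The set $Q\cap(G_f\triangle G_g)$ lies in $\{|s_f|\leq\eta_Q\}$, and thus has measure at most $C\eta_Qw^{d-1}$. Summing over $Q$ completes the proof.
\end{proof}

\begin{lemma}\label{hil}
The functional $[\,\cdot\,]$ is a norm, and orthogonal projections do not increase it. If $Y,Y'$ are independent and centred and $g$ is fixed, then
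$$\E\langle g,Y\rangle^2\leq\|g\|^2[Y]^2,\qquad\E\langle Y,Y'\rangle^2\leq[Y]^2[Y']^2.$$
If also $[Y],[Y']\leq C\sqrt v$, then $\langle g+Y,g+Y'\rangle_+^{1/2}=\|g\|+O_P(\sqrt v)$, uniformly in $g$.
\end{lemma}

\begin{proof}
The quantity $[Y]$ is the Schatten $4$-norm of the operator $g\mapsto\langle g,Y\rangle$ with values in $L^2(\Pb)$. This gives the first assertion and the first inequality. The second inequality is the Cauchy--Schwarz inequality for $\E\langle Y,Y'\rangle^2=\operatorname{tr}(\Sigma\Sigma')$.

It follows that $x=\langle g+Y,g+Y'\rangle$ satisfies $e:=|x-\|g\|^2|=O_P(\|g\|\sqrt v+v)$. Finally, $|\sqrt{x_+}-\|g\||\leq\min\{\sqrt e,e/\|g\|\}$. Use the first bound when $\|g\|\leq\sqrt v$ and the second otherwise.
\end{proof}

\end{document}
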